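\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Clop}{Clop}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[On superspaces of the same density]{On Banach spaces complemented in every superspace of the same density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorems of Sobczyk and Zippin, $c_0$ is the only noninjective separable Banach space that is complemented in all of its separable superspaces. We determine, in ZFC, the densities at which this phenomenon occurs. A noninjective space of density $\kappa$ that is complemented in all superspaces of density $\kappa$ exists if and only if $\kappa^{<\kappa}=\kappa$. For uncountable $\kappa$, every such space contains a complemented copy of the space of bounded functions on $\kappa$ with support of size less than $\kappa$, which is the unique minimal example. It follows that a Banach space of density $\kappa$ is injective if and only if it is complemented in every superspace of density at most $\kappa^+$.
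\end{abstract}

\maketitle

\section{Introduction}

This article deals with a property that lies behind two classical theorems on the extension of operators, those of Sobczyk and Zippin. We will say that a Banach space $X$ has the {\em same-density extension property\/} (briefly: SDEP) if it is complemented in every Banach space that contains it and has the same density as $X$. For a regular cardinal $\kappa$, let
\[H_\kappa=\Big\{x\in\ell_\infty(\kappa):\lim_{i\to\kappa}x(i)=0\Big\}.\]
Thus $H_\omega=c_0$ and, for uncountable $\kappa$, the space $H_\kappa$ consists of the bounded functions whose support has fewer than $\kappa$ points. Our main result (Theorem~\ref{thm:main}) is a dichotomy: if $X$ has the SDEP and density $\kappa$, then either $X$ is injective, or $\kappa^{<\kappa}=\kappa$ and $X$ contains a complemented copy of $H_\kappa$. No axioms beyond ZFC are used.

Recall that a Banach space is {\em injective\/} if it is complemented in all of its superspaces. The space $c_0$ is not injective, and it even fails to be complemented in a suitable superspace of density $\omega_1$ (see \cite{JL}). Nevertheless it has the SDEP, by Sobczyk's theorem \cite{Sobczyk}. Zippin \cite{Zippin} proved the converse: an infinite-dimensional separable space with the SDEP is isomorphic to $c_0$.

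Extension of operators to spaces of a prescribed uncountable density was studied systematically by Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno \cite{ACCGM,book}. They observe that $c_0(\Gamma)$ cannot take the place of $c_0$ at higher cardinals, because it contains $c_0$ as a complemented subspace. They suggest that this role might be played instead by spaces of functions tending to zero along a $\kappa$-complete filter, of which $H_\kappa$ is an instance. For these spaces Hasanov \cite{Hasanov} had proved the analogue of Sobczyk's theorem. We are not aware of any earlier result in the converse direction.

Our theorem supplies such a converse and confirms the suggestion. Noninjective spaces with the SDEP exist exactly at the densities $\kappa$ with $\kappa^{<\kappa}=\kappa$, and $H_\kappa$ is the only one that embeds in all the others (Corollaries~\ref{thm:densities} and~\ref{thm:minimal}). For instance, the existence of such a space with density $\mathfrak c$ is equivalent to $2^{<\mathfrak c}=\mathfrak c$, and so it is independent of ZFC.

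We also obtain a test for injectivity. A space $X$ of density $\kappa$ embeds in $\ell_\infty(\kappa)$, so its injectivity is trivially decided by superspaces of density at most $2^\kappa$. We show that density $\kappa^+$ is always enough, however large $2^\kappa$ may be, and that density $\kappa$ is enough when $\kappa^{<\kappa}>\kappa$ (Corollary~\ref{thm:test}). As a by-product of the proof, the density $\kappa$ of an infinite-dimensional injective space satisfies $\kappa^\omega=\kappa$. This was asked by Rosenthal \cite{RosActa} and proved by Argyros \cite{Argyros} under the generalized continuum hypothesis.

The main difficulty is that a chain condition does not by itself place $X$ inside an injective space of density $\kappa$. Even if $X$ embeds in $C(F)$, where $F$ has weight $\kappa$ and small cellularity, the algebra of regular open subsets of $F$ can have more than $\kappa$ elements. The key result is Theorem~\ref{thm:key}. Its proof shows that, whenever cardinal arithmetic allows this to happen, the chain condition can be improved at the cost of adding a small injective summand. The improvement cannot go on forever.

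Section~\ref{sec:prelim} contains Hasanov's theorem and a lower bound for the density of spaces containing $c_0(\delta)$ (Lemma~\ref{thm:ad}). In Subsection~\ref{sub:CK} we collect what we need about $C(K)$ spaces with a chain condition. The main result and its consequences are proved in Section~\ref{sec:main}, where the more technical arguments are postponed to Subsection~\ref{sub:technical}.

\section{The same-density extension property}\label{sec:prelim}

Banach spaces are real, operators are linear and bounded, and compact spaces are Hausdorff. We write $\dens X$ for the density of $X$, $B_X$ for its closed unit ball, $\one_A$ for the characteristic function of a set $A$, and $e_i$ for $\one_{\{i\}}$. As usual, $\rho^{<\theta}=\sup_{\nu<\theta}\rho^\nu$. For regular $\theta$ one has $\theta^{<\theta}=2^{<\theta}$ and $(\rho^{<\theta})^{<\theta}=\rho^{<\theta}$. We refer to \cite{Jech} for set theory. The following terminology is that of \cite{ACCGM}.

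\begin{defin}
Let $\kappa$ be an infinite cardinal. A Banach space $X$ is {\em $\kappa^+$-injective\/} if, whenever $Y$ is a subspace of a Banach space $E$ with $\dens E\le\kappa$, every operator $T:Y\to X$ extends to an operator from $E$ to $X$.
\end{defin}

If $\dens X\le\kappa$, this holds if and only if $X$ is complemented in every superspace of density at most $\kappa$. For the nontrivial implication, assume $\Vert T\Vert\le1$ and take the quotient of $X\oplus_1E$ by the closure of $\{(Ty,-y):y\in Y\}$. It contains $X$ isometrically, and a projection of norm $\lambda$ onto $X$ gives an extension of $T$ of norm at most $\lambda$. In particular, a space of density $\kappa$ has the SDEP exactly when it is $\kappa^+$-injective.

The next result is due to Hasanov \cite{Hasanov}. We include a short proof, in the spirit of Veech's proof \cite{Veech} of Sobczyk's theorem. Note that $\dens H_\kappa=\kappa^{<\kappa}$.

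\begin{prop}\label{thm:Hasanov}
For every regular cardinal $\kappa$, the space $H_\kappa$ is $\kappa^+$-injective, and the extension of an operator $T$ can be chosen with norm at most $2\Vert T\Vert$.
\end{prop}
\begin{proof}
By Sobczyk's theorem, we may assume $\kappa>\omega$. Let $Y\subset E$, with $\dens E\le\kappa$, and let $T:Y\to H_\kappa$ have norm $1$. Extend the coordinates of $T$ to functionals $\alpha_i\in B_{E^*}$, $i<\kappa$. Denote by $N$ the set of elements of $B_{E^*}$ that vanish on $Y$, and write $E$ as an increasing union of closed subspaces $E_j$, $j<\kappa$, of density less than $\kappa$.

Fix $j$. We claim that, for all large $i$, the functional $\alpha_i$ agrees on $E_j$ with an element of $N$. The weak*-compact space $B_{E_j^*}$ has weight less than $\kappa$, so the complement of $N\vert_{E_j}$ in it is a union of fewer than $\kappa$ compact sets. If the claim failed, one of these sets would contain $\alpha_i\vert_{E_j}$ for cofinally many $i$. A weak*-cluster point of those $\alpha_i$, as $i\to\kappa$, belongs to $N$, and its restriction to $E_j$ lies in that compact set. This is absurd.

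By compactness, for each $i$ we can pick $\beta_i\in N$ that agrees with $\alpha_i$ on every $E_j$ on which some element of $N$ does. The functionals $\alpha_i-\beta_i$ are the coordinates of the required extension.
\end{proof}

We will make repeated use of Rosenthal's lemma \cite{RosStudia,Kupka}: if $\Gamma$ is infinite, $(\mu_i)_{i\in\Gamma}$ is a bounded family of finitely additive measures on the subsets of $\Gamma$ and $\varepsilon>0$, then there is $\Delta\subset\Gamma$ such that $|\Delta|=|\Gamma|$ and $|\mu_i|(\Delta\setminus\{i\})<\varepsilon$ for all $i\in\Delta$. The following consequence is also essentially in \cite{RosStudia}.

\begin{lem}\label{thm:Rosenthal}
Let $\Gamma$ be infinite, let $D$ be a subspace of $\ell_\infty(\Gamma)$ containing $c_0(\Gamma)$, and let $T:D\to X$ be an operator. Let $(z_i)_{i\in\Gamma}$ be a bounded family in $X^*$ with $z_i(Te_i)=1$; such a family exists whenever $\inf_i\Vert Te_i\Vert>0$. Then there is $\Delta\subset\Gamma$, with $|\Delta|=|\Gamma|$, such that
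\[|z_i(Tf)-f(i)|\le\tfrac14\Vert f\Vert\]
for all $i\in\Delta$ and all $f\in D$ vanishing outside $\Delta$. In particular, $T$ is an isomorphism on the space of such $f$.
\end{lem}
\begin{proof}
Apply Rosenthal's lemma to Hahn--Banach extensions of the functionals $z_i\circ T$ to $\ell_\infty(\Gamma)$.
\end{proof}

The proof of the next lemma adapts the classical use of almost disjoint families to show that $c_0$ is uncomplemented \cite{Whitley,JL}.

\begin{lem}\label{thm:ad}
Let $\delta$ be a regular cardinal, let $\mu\ge\max\{\delta^+,2^{<\delta}\}$, and let $X$ be $\mu^+$-injective. If there is an operator $T:c_0(\delta)\to X$ with $\inf_i\Vert Te_i\Vert>0$, then $\dens X\ge2^\delta$.
\end{lem}
\begin{proof}
Extend $T$ to $H_\delta$. Applying Lemma~\ref{thm:Rosenthal} and identifying $\Delta$ with $\delta$, we may assume that there is an operator $S:X\to\ell_\infty(\delta)$ such that
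\begin{equation}\label{eq:quarter}
\Vert STf-f\Vert\le\tfrac14\Vert f\Vert,\qquad f\in H_\delta.
\end{equation}
Suppose that $\dens X<2^\delta$. Since $\delta$ is regular, there are sets $A_\xi\subset\delta$, $\xi<\delta^+$, of size $\delta$, whose pairwise intersections have size less than $\delta$. For each $\xi$, the $2^\delta$ functions $\one_B$, $B\subset A_\xi$, are at distance $1$ from each other. Hence there is $B_\xi\subset A_\xi$ such that the distance from $\one_{B_\xi}$ to $S[X]$ exceeds $\frac13$.

The closed span $E$ of $H_\delta$ and the functions $\one_{B_\xi}$ has density at most $\mu$, so $T$ extends to $E$. Define $\varphi_i\in E^*$ by $\varphi_i(f)=(STf-f)(i)$. For each $\xi$ there is $i<\delta$ with $|\varphi_i(\one_{B_\xi})|>\frac13$, and so a single $i$ works for infinitely many $\xi$. Take $n$ of the corresponding sets $B_\xi$ and remove from each one its intersections with the others. By \eqref{eq:quarter}, we obtain disjoint sets $C_1,\ldots,C_n$ with $\one_{C_k}\in E$ and $|\varphi_i(\one_{C_k})|>\frac1{12}$. Thus $\Vert\varphi_i\Vert\ge\frac n{12}$ for every $n$, a contradiction.
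\end{proof}

Recall two results of Pe\l czy\'nski \cite{Pel}: an operator on a $C(K)$ space that is not weakly compact is an isomorphism on a copy of $c_0$, and every infinite-dimensional complemented subspace of a $C(K)$ space contains a copy of $c_0$.

\begin{cor}\label{thm:Groth}
If $X$ is nonseparable and has the SDEP, then $\dens X\ge2^\omega$ and every weak*-null sequence in $X^*$ is weakly null.
\end{cor}
\begin{proof}
The space $X$ is complemented in $C(B_{X^*})$, so it contains $c_0$. Lemma~\ref{thm:ad}, with $\delta=\omega$ and $\mu=\omega_1$, gives the first assertion. If the second one failed, some operator from $X$ to $c_0$ would not be weakly compact, and hence would be an isomorphism on a copy of $c_0$. By Sobczyk's theorem, that copy would be complemented in $X$. Then $c_0$ would be $\omega_1^+$-injective, contrary to Lemma~\ref{thm:ad}.
\end{proof}

\subsection{$C(K)$ spaces with a chain condition}\label{sub:CK}
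In this subsection $\theta$ is an uncountable regular cardinal. A compact space is {\em $\theta$-cc\/} if it has no family of $\theta$ pairwise disjoint nonempty open sets. This property passes to continuous images. By the Erd\H os--Tarski theorem \cite[Theorem~7.15]{Jech}, the least cardinal $\nu$ for which a given infinite compact space is $\nu$-cc is regular and uncountable.

We recall some standard facts about {\em Stonean}, that is, extremally disconnected compact, spaces. If $G$ is Stonean, then the algebra $\Clop(G)$ of its clopen sets is complete, the lattice $C(G)$ is Dedekind complete, and $C(G)$-valued operators extend to arbitrary superspaces with the same norm. The spaces $L_\infty(m)$, with $m$ a $\sigma$-finite measure, are of this form.

Every compact space $F$ is a continuous image of its {\em Gleason cover}, the Stonean space $G$ whose clopen algebra is the algebra of regular open subsets of $F$. Thus $C(F)$ embeds in $C(G)$. If $F$ is $\theta$-cc and has weight at most $\kappa$, then $G$ is $\theta$-cc and has weight at most $\kappa^{<\theta}$, because each regular open set is the supremum of a disjoint family of basic ones.

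Let $G$ be Stonean and let $\mathcal A$ be a complete subalgebra of $\Clop(G)$, that is, a subalgebra closed under all suprema. We denote by $C_{\mathcal A}$ the closed span of $\{\one_a:a\in\mathcal A\}$, which is the space of continuous functions on the Stone space of $\mathcal A$. A function $f\in C(G)$ lies in $C_{\mathcal A}$ if and only if the closure of $\{f>r\}$ is in $\mathcal A$ for every rational $r$. Hence $C_{\mathcal A}$ is closed under suprema and infima of bounded families, computed in $C(G)$.

If moreover $G$ is $\theta$-cc, every supremum in $\Clop(G)$ or in $C(G)$ is the supremum of a subfamily of size less than $\theta$. Let $\rho$ be an infinite cardinal with $\rho^{<\theta}=\rho$; note that $\rho\ge\theta$. Closing off in $\theta$ steps, we see that every subset of $C(G)$ of density at most $\rho$ is contained in $C_{\mathcal A}$ for some complete subalgebra $\mathcal A$ with $|\mathcal A|\le\rho$.

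The next lemma is a version for functions of Shelah's theorem \cite{Shelah} on independent subsets of Boolean algebras. Results of this kind are known (see the survey \cite{Negrepontis}), and we prove the form that we need.

\begin{lem}\label{thm:l1}
Let $G$ be a $\theta$-cc Stonean space and let $\rho$ be an infinite cardinal with $\rho^{<\theta}=\rho$. Every bounded set $M\subset C(G)$ of density greater than $\rho$ contains a family equivalent to the canonical basis of $\ell_1(\rho^+)$.
\end{lem}
\begin{proof}
Choose recursively $f_\alpha\in M\setminus C_{\mathcal A_\alpha}$, $\alpha<\rho^+$, where $\mathcal A_\alpha$ is the least complete subalgebra such that $f_\beta\in C_{\mathcal A_\alpha}$ for all $\beta<\alpha$. This is possible since $|\mathcal A_\alpha|\le\rho$.

The largest minorant $l_\alpha$ and the least majorant $u_\alpha$ of $f_\alpha$ in $C_{\mathcal A_\alpha}$ are distinct. So there are a nonempty $a_\alpha\in\mathcal A_\alpha$ and rationals $r_\alpha,s_\alpha$ with $l_\alpha<r_\alpha<s_\alpha<u_\alpha$ on $a_\alpha$. On every nonempty $b\in\mathcal A_\alpha$ contained in $a_\alpha$, the function $f_\alpha$ takes a value greater than $s_\alpha$; otherwise we could lower $u_\alpha$ to $s_\alpha$ on $b$. Similarly, it takes on $b$ a value less than $r_\alpha$.

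If $\cf\alpha=\theta$, the chain condition gives $\mathcal A_\alpha=\bigcup_{\beta<\alpha}\mathcal A_\beta$. By Fodor's lemma, $(a_\alpha,r_\alpha,s_\alpha)$ has a constant value $(a,r,s)$ on a set $I$ of size $\rho^+$. The closures of $\{f_\alpha<r\}$ and $\{f_\alpha>s\}$ belong to $\mathcal A_{\alpha+1}$. It follows by induction on $n$ that, if $\alpha_1<\cdots<\alpha_n$ are in $I$ and we select one of these two sets for each $\alpha_k$, then the selected sets have a common point in $a$. Given a finitely supported family of scalars $(t_\alpha)_{\alpha\in I}$, make one selection according to their signs and then the opposite selection. Comparing the values at the two resulting points, we get $\Vert\sum t_\alpha f_\alpha\Vert\ge\frac{s-r}2\sum|t_\alpha|$.
\end{proof}

\section{Main result}\label{sec:main}

We can now state the dichotomy in full.

\begin{teo}\label{thm:main}
Let $X$ be an infinite-dimensional Banach space of density $\kappa$ that is complemented in every superspace of density $\kappa$. Then exactly one of the following holds:
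\begin{itemize}
\item[(a)] $X$ is isomorphic to a complemented subspace of $C(G)$, for a Stonean space $G$ of weight $\kappa$; in particular, $X$ is injective;
\item[(b)] $\kappa^{<\kappa}=\kappa$ and $X$ contains a complemented copy of $H_\kappa$.
\end{itemize}
In case {\rm(b)}, $X$ is uncomplemented in some superspace of density $\kappa^+$.
\end{teo}

When (b) fails, we will embed $X$ in a space $C(F)$ with a good chain condition. Lemma~\ref{thm:ad} does this job at regular cardinals, and the next proposition replaces it at singular ones.

\begin{prop}\label{thm:product}
Let $X$ have the SDEP and density $\kappa$. Let $\delta$ be a regular cardinal and let $(\tau_i)_{i<\delta}$ be a nondecreasing family of infinite cardinals with $\tau_i^\delta=\tau_i$. Assume one of the following:
\begin{itemize}
\item[(i)] $\delta=\omega$ and $X$ contains a copy of $\ell_1(\tau_i)$, for each $i$;
\item[(ii)] $\delta>\omega$ and some operator from $\big(\bigoplus_{i<\delta}\ell_1(\tau_i)\big)_{c_0}$ to $X$ is an isomorphism on each summand.
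\end{itemize}
Then $\prod_{i<\delta}\tau_i\le\kappa$.
\end{prop}

The passage from the chain condition to (a) is the content of the following theorem.

\begin{teo}\label{thm:key}
Let $X$ have the SDEP and density $\kappa>\omega$. Assume that $X$ embeds in $C(F)$, where $F$ is a $\theta$-cc compact space and $\theta$ is an uncountable regular cardinal with $2^{<\theta}\le\kappa$. Then $X$ embeds in $C(G)$, for a Stonean space $G$ of weight $\kappa$.
\end{teo}

Both results are proved in Subsection~\ref{sub:technical}. We first deduce Theorem~\ref{thm:main} from them. Note that a space $X$ of density $\kappa$ can be regarded as a subspace of $C(K)$, with $K$ a zero-dimensional compact space of weight at most $\kappa$: take a closed subset of $\{0,1\}^\kappa$ that maps onto $B_{X^*}$. If $X$ has the SDEP, there is then a projection $P:C(K)\to X$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
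Assume (b). Since $\dens X<2^\kappa$, Lemma~\ref{thm:ad}, with $\delta=\kappa$ and $\mu=\kappa^+$, shows that $X$ is not $\kappa^{++}$-injective. This proves the last assertion, and also that (a) and (b) are incompatible. If $\kappa=\omega$, then (b) holds by Zippin's theorem. So let $\kappa>\omega$, assume that (b) fails, and let us prove (a).

Take $K$ and $P$ as above. Let $F$ be the complement of the union of all clopen sets $U\subset K$ such that $P(f\one_U)=0$ for every $f\in C(K)$. Then $P$ annihilates the functions that vanish on $F$, so $Pf=Q(f\vert_F)$ for an operator $Q:C(F)\to X$. In particular, $X$ embeds in $C(F)$. By the definition of $F$, every nonempty open subset of $F$ contains the support of a function $f\in C(F)$ with $Qf\ne0$.

Let $\theta$ be the least cardinal such that $F$ is $\theta$-cc. It is regular and uncountable. By Theorem~\ref{thm:key} and the SDEP, it suffices to show that $2^{<\theta}\le\kappa$. Suppose not, and let $\nu<\theta$ be the least cardinal with $2^\nu>\kappa$. Then $\nu\le\kappa$ and, by Corollary~\ref{thm:Groth}, $\nu>\omega$. Using $\nu$ disjoint nonempty open subsets of $F$, we get an operator $T:c_0(\nu)\to X$ with $Te_\alpha\ne0$ for all $\alpha<\nu$. Observe that every set of indices of uncountable regular cardinality has a subset of the same cardinality on which $\Vert Te_\alpha\Vert$ is bounded away from zero.

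Suppose first that $\nu$ is regular. We may then assume $\inf_\alpha\Vert Te_\alpha\Vert>0$. If $\nu<\kappa$, Lemma~\ref{thm:ad} with $\mu=\kappa$ gives $2^\nu\le\kappa$, which is false. So $\nu=\kappa$, and $\kappa^{<\kappa}=2^{<\kappa}=\kappa$. Hence $T$ extends to $H_\kappa$ and, by Lemma~\ref{thm:Rosenthal}, $X$ contains a copy of $H_\kappa$. This copy is complemented by Proposition~\ref{thm:Hasanov}, contrary to the assumption that (b) fails.

Suppose now that $\nu$ is singular, and set $\delta=\cf\nu$. Take an increasing family $(\nu_i)_{i<\delta}$ of regular cardinals greater than $\delta$, with supremum $\nu$. The cardinals $\tau_i=2^{\nu_i}$ satisfy $\tau_i^\delta=\tau_i\le\kappa$. Choose disjoint sets $\Gamma_i\subset\nu$ with $|\Gamma_i|=\nu_i$ and $\inf_{\alpha\in\Gamma_i}\Vert Te_\alpha\Vert>0$. The restriction of $T$ to $c_0\big(\bigcup_i\Gamma_i\big)$ extends to $\big(\bigoplus_{i<\delta}\ell_\infty(\Gamma_i)\big)_{c_0}$, which has density at most $\kappa$. By Lemma~\ref{thm:Rosenthal}, for each $i$ the extension is an isomorphism on $\ell_\infty(\Delta_i)$, for some $\Delta_i\subset\Gamma_i$ of size $\nu_i$. An independent family of $2^{\nu_i}$ subsets of $\Delta_i$ yields an isometric copy of $\ell_1(\tau_i)$ in $\ell_\infty(\Delta_i)$. Proposition~\ref{thm:product} now gives $2^\nu=\prod_{i<\delta}\tau_i\le\kappa$, again a contradiction.
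\end{proof}

Let us draw some consequences. The first one is immediate.

\begin{cor}\label{thm:test}
A Banach space of infinite density $\kappa$ is injective if and only if it is complemented in every superspace of density at most $\kappa^+$. If $\kappa^{<\kappa}>\kappa$, in particular if $\kappa$ is singular, it suffices to consider superspaces of density $\kappa$.\qed
\end{cor}

\begin{cor}\label{thm:densities}
Let $\kappa$ be an infinite cardinal.
\begin{itemize}
\item[(a)] There is a noninjective space of density $\kappa$ with the SDEP if and only if $\kappa^{<\kappa}=\kappa$.
\item[(b)] There is an infinite-dimensional space of density $\kappa$ with the SDEP if and only if $\kappa=\omega$ or $\kappa^\omega=\kappa$.
\end{itemize}
\end{cor}
\begin{proof}
The necessity in (a) is part of Theorem~\ref{thm:main}. Conversely, if $\kappa^{<\kappa}=\kappa$, then $\kappa$ is regular and $H_\kappa$ has density $\kappa$. It has the SDEP by Proposition~\ref{thm:Hasanov}, and it is not injective by Theorem~\ref{thm:main}.

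The necessity in (b) follows from Theorem~\ref{thm:main} and Pierce's theorem \cite{Pierce}, which says that the weight $\kappa$ of an infinite Stonean space satisfies $\kappa^\omega=\kappa$. For the converse, consider $c_0$ and the injective space $L_\infty(\{-1,1\}^\kappa)$, whose density is $\kappa^\omega$.
\end{proof}

In particular, a space of density $\omega_1$ with the SDEP exists if and only if the continuum hypothesis holds. A noninjective one of density $\mathfrak c$ exists under Martin's axiom, but not if $\omega_1<\mathfrak c<2^{\omega_1}$.

\begin{cor}\label{thm:minimal}
Assume $\kappa^{<\kappa}=\kappa$. Among the noninjective spaces of density $\kappa$ with the SDEP, the space $H_\kappa$ is, up to isomorphism, the only one that embeds in all the others.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, every such space $X$ contains a complemented copy of $H_\kappa$. If $X$ also embeds in $H_\kappa$, its copy is complemented there, by the SDEP. The space $H_\kappa$ is isometric to the $\ell_\infty$-sum (the $c_0$-sum, if $\kappa=\omega$) of countably many copies of itself. Pe\l czy\'nski's decomposition method therefore shows that $X$ is isomorphic to $H_\kappa$.
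\end{proof}

We show next that the constant $2$ of Sobczyk's theorem is the threshold for injectivity at every density. By Proposition~\ref{thm:Hasanov}, the statement below is false for $\lambda=2$ whenever $\kappa^{<\kappa}=\kappa$.

\begin{prop}
Let $X$ have infinite density $\kappa$ and let $\lambda<2$. If $X$ is the range of a projection of norm at most $\lambda$ in every superspace of density $\kappa$, then $X$ is injective.
\end{prop}
\begin{proof}
Otherwise, by Theorem~\ref{thm:main}, there is an isomorphic embedding $T_0:c_0(\kappa)\to X$. Fix $0<\varepsilon<1$. We first use James's argument \cite{James}. For $A\subset\kappa$ with $|A|<\kappa$, let $c(A)$ be the norm of $T_0$ on $c_0(\kappa\setminus A)$, and let $c>0$ be the infimum of these numbers. Fix $A$ with $(1-\varepsilon)c(A)<c$. Choose recursively $\kappa$ unit vectors $v_\alpha$, with disjoint finite supports outside $A$, such that $\Vert T_0v_\alpha\Vert>(1-\varepsilon)c(A)$. Then $Te_\alpha=T_0v_\alpha/c(A)$ defines an operator $T:c_0(\kappa)\to X$ with $\Vert T\Vert\le1$, and there are $z_\alpha\in B_{X^*}$ with $z_\alpha(Te_\alpha)>1-\varepsilon$.

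Let $\{x_\alpha:\alpha<\kappa\}$ be dense in $X$, and choose $s\in\{-1,1\}^\kappa$ with $s(\alpha)z_\alpha(x_\alpha)\le0$ for all $\alpha$. Extend $T$, with norm at most $\lambda$, to the span of $c_0(\kappa)$ and $s$ in $\ell_\infty(\kappa)$. Pick $\alpha$ with $\Vert Ts-x_\alpha\Vert<\varepsilon$. Since $2e_\alpha-s(\alpha)s$ has norm $1$, we get
\[\lambda\ge z_\alpha\big(2Te_\alpha-s(\alpha)Ts\big)\ge2-3\varepsilon.\]
This is a contradiction if $\varepsilon$ is small.
\end{proof}

\begin{rem}
For uncountable $\kappa$, Corollary~\ref{thm:minimal} identifies the minimal space in case (b) of Theorem~\ref{thm:main}, but it does not classify all such spaces. For example, one may add to $H_\kappa$ any injective space of density $\kappa$. We do not know whether every space in case (b) is complemented in a sum of $\kappa$ spaces $C(G)$, with $G$ Stonean of weight at most $\kappa$, the sum being taken in the sense of $H_\kappa$.
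\end{rem}

\subsection{Technical lemmas and the proofs of Proposition~\ref{thm:product} and Theorem~\ref{thm:key}}\label{sub:technical}
We begin with a counting argument.

\begin{lem}\label{thm:evade}
Let $\delta$ be regular and let $(\tau_i)_{i<\delta}$ be a nondecreasing family of infinite cardinals with $\tau_i^\delta=\tau_i$. Assume that $2^\delta\le\kappa<\prod_{i<\delta}\tau_i$. Let $D$ be a set of size at most $\kappa$ and, for $x\in D$ and $i<\delta$, let $C(x,i)$ be a countable subset of $\tau_i$. Then there is $g\in\prod_{i<\delta}\tau_i$ such that, for each $x\in D$, we have $g(i)\notin C(x,i)$ for all sufficiently large $i$.
\end{lem}
\begin{proof}
Fix injections $\pi_i:\prod_{j<i}\tau_j\to\tau_i$. For $h\in\prod_{i<\delta}\tau_i$, set $g_h(i)=\pi_i(h\vert_i)$. The restriction of $g_h$ to any cofinal subset of $\delta$ determines $h$. So, for each $x$, there are at most $2^\delta$ functions $h$ such that $g_h(i)\in C(x,i)$ for cofinally many $i$. Altogether this excludes at most $\kappa$ functions, and we take $g=g_h$ for any other $h$.
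\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:product}]
Note that $2^\delta\le\tau_0\le\kappa$. Suppose that $\prod_i\tau_i>\kappa$, and fix a dense set $D\subset X$ of size $\kappa$. Let $L_i$ be the space $L_\infty$ of the usual product measure on $\{-1,1\}^{\tau_i}$, and let $r_a$, $a<\tau_i$, be the coordinate functions. These are orthonormal, so each $f\in L_i$ satisfies $\int r_af=0$ for all but countably many $a$.

Assume (ii), and denote by $(y_{i,a})_{a<\tau_i}$ the image of the canonical basis of the $i$-th summand. Passing to a cofinal set of indices $i$, which does not decrease the product, we may assume that the operator has the same positive lower bound on all summands. The maps $y_{i,a}\mapsto r_a$ then extend to uniformly bounded operators $S_i:X\to L_i$. Set $z_{i,a}(x)=\int r_aS_ix$. Apply Lemma~\ref{thm:evade} to the sets $C(x,i)=\{a:z_{i,a}(x)\ne0\}$, and put $z_i=z_{i,g(i)}$. The family $(z_i)_{i<\delta}$ is bounded and $D$ is dense, so
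\begin{equation}\label{eq:null}
\lim_{i\to\delta}z_i(x)=0,\qquad x\in X.
\end{equation}
On the other hand, $Te_i=y_{i,g(i)}$ defines an operator on $c_0(\delta)$ with $z_i(Te_i)=1$. Since $2^\delta\le\kappa$, it extends to $\ell_\infty(\delta)$. Lemma~\ref{thm:Rosenthal} gives a cofinal set $\Delta\subset\delta$ with $z_i(T\one_\Delta)\ge\frac34$ for all $i\in\Delta$, contradicting \eqref{eq:null}.

Assume now (i). We index the cardinals by $n\ge1$, and begin by making the copies of $\ell_1(\tau_n)$ uniform, as in \cite{James}. Given an embedding $J:\ell_1(\tau_n)\to X$ and $A\subset\tau_n$ with $|A|<\tau_n$, let $c(A)$ be the infimum of $\Vert Jv\Vert$ over the unit vectors $v$ supported outside $A$. Let $c$ be the supremum of these numbers, and fix $A$ with $c(A)>\frac23c$. Choose recursively $\tau_n$ unit vectors $v$, with disjoint finite supports outside $A$, such that $\Vert Jv\Vert<\frac43c$. Their images span a subspace $2$-isomorphic to $\ell_1(\tau_n)$.

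Let $E_n$ be the $\ell_\infty$-sum of a sequence of copies of $L_n$. It has density $\tau_n^\omega=\tau_n$, so it is an isometric quotient of $\ell_1(\tau_n)$. Operators into $E_n$ extend with the same norm. Hence there is $S_n:X\to E_n$ such that $\Vert S_n\Vert\le2$ and the closure of $S_n[B_X]$ contains $B_{E_n}$. Set $z_{n,k,a}(x)=\int r_a\,(S_nx)_k$, for $k\ge1$ and $a<\tau_n$. Apply Lemma~\ref{thm:evade} to the sets
\[C(x,n)=\{a:z_{n,k,a}(x)\ne0\text{ for some }k\},\]
and put $z_{n,k}=z_{n,k,g(n)}$. For {\em every\/} choice of indices $k(n)$, the sequence $(z_{n,k(n)})_{n\ge1}$ is weak*-null, and hence weakly null by Corollary~\ref{thm:Groth}.

Take a projection $P:C(K)\to X$ and consider the uniformly bounded measures $\mu_{n,k}=P^*z_{n,k}$ on $K$. By the choice of $S_n$, for all finitely supported $(t_k)$,
\begin{equation}\label{eq:lower}
\Big\Vert\sum_kt_k\mu_{n,k}\Big\Vert\ge\Big\Vert\sum_kt_kz_{n,k}\Big\Vert\ge\sum_k|t_k|.
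\end{equation}
We choose recursively $\mu_n=\mu_{n,k(n)}$ and Borel sets $B_n\subset K$ such that
\begin{equation}\label{eq:escape}
|\mu_n|(B_n)\ge\tfrac14,\qquad\sum_{j<n}|\mu_j|(B_n)<\tfrac1n.
\end{equation}
Suppose this is impossible at step $n$, and set $m=\sum_{j<n}|\mu_j|$. Then $m(B)<\frac1n$ implies $|\mu_{n,k}|(B)<\frac14$ for all $k$. Fix $M>n\sup_k\Vert\mu_{n,k}\Vert$. For each $k$, the positive set of a Hahn decomposition of $|\mu_{n,k}|-Mm$ has $m$-measure less than $\frac1n$. Restricting $\mu_{n,k}$ to the complement of that set, we obtain a measure $\eta_k$ with $|\eta_k|\le Mm$ and $\Vert\mu_{n,k}-\eta_k\Vert<\frac14$. The sequence $(\eta_k)$ has a weakly convergent subsequence. By Mazur's theorem, applied to differences of its terms, there are finitely many scalars with $\sum|t_k|=1$ and $\Vert\sum t_k\eta_k\Vert<\frac14$. This contradicts \eqref{eq:lower}, so the choice can be made.

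The sequence $(\mu_n)$ is weakly null, and so it is uniformly absolutely continuous with respect to $\sum_j2^{-j}|\mu_j|$. By \eqref{eq:escape}, the value of this measure at $B_n$ tends to zero, while $|\mu_n|(B_n)\ge\frac14$. This contradiction completes the proof.
\end{proof}

The next lemma removes from an operator a part with small range, in such a way that the remainder has large range near each point of its support. It is important that one positive operator dominates all the remainders.

\begin{lem}\label{thm:support}
Let $\theta$ be an uncountable regular cardinal, $K$ a zero-dimensional compact space, $G$ a $\theta$-cc Stonean space, and $T:C(K)\to C(G)$ an operator. There exist a positive operator $R:C(K)\to C(G)$ and, for each infinite cardinal $\rho$ with $\rho^{<\theta}=\rho$, a closed set $F_\rho\subset K$ and an operator $T_\rho:C(K)\to C(G)$, such that:
\begin{itemize}
\item[(a)] the range of $T-T_\rho$ has density at most $\rho$;
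\item[(b)] if $U\subset K$ is clopen and $|f|\le\one_U$ on $F_\rho$, then $|T_\rho f|\le R\one_U$;
\item[(c)] if a clopen set $U$ meets $F_\rho$, then $\{T_\rho(f\one_U):f\in C(K)\}$ has density greater than $\rho$;
\item[(d)] $F_{\rho'}\subset F_\rho$ whenever $\rho\le\rho'$.
\end{itemize}
\end{lem}
\begin{proof}
The operator $T$ is order bounded and $C(G)$ is Dedekind complete, so $T=T^+-T^-$, with $T^+$ and $T^-$ positive. Set $R=T^++T^-$. For a positive operator $S:C(K)\to C(G)$ and an open set $O\subset K$, the formula
\[S_Of=\sup\{S(f\one_U):U\subset O\text{ clopen}\},\qquad f\ge0,\]
defines a positive operator $S_O\le S$. Put $T_O=(T^+)_O-(T^-)_O$. For open sets $O\subset O'$ we have
\begin{equation}\label{eq:dom}
|T_{O'}f-T_Of|\le(R_{O'}-R_O)|f|\le\Vert f\Vert(R_{O'}\one_K-R_O\one_K).
\end{equation}
If $O$ is the union of a directed family $(O_j)$ of open sets, compactness gives $R_O\one_K=\sup_jR_{O_j}\one_K$. By \eqref{eq:dom}, $T_Of$ is then the order limit of $T_{O_j}f$. In particular, if the ranges of all $T_{O_j}$ lie in $C_{\mathcal A}$, for a complete subalgebra $\mathcal A$, then so does the range of $T_O$. Passing to the limit from clopen sets, we also obtain, for open $O$, $O'$ and clopen $U$,
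\begin{equation}\label{eq:modular}
T_O(f\one_U)=T_{O\cap U}f,\qquad T_{O\cup O'}+T_{O\cap O'}=T_O+T_{O'}.
\end{equation}

Fix $\rho$, and call an open set $O$ {\em small\/} if the range of $T_O$ has density at most $\rho$. Equivalently, that range lies in $C_{\mathcal A}$ for a complete subalgebra with $|\mathcal A|\le\rho$. In this case the range of $T_U$ lies in the same $C_{\mathcal A}$ for every clopen $U\subset O$, by \eqref{eq:modular}. Hence open subsets of small sets are small. By \eqref{eq:modular} again, finite unions of small sets are small. It follows that every union of at most $\rho$ small sets is small.

Let $O$ be the union of all small sets. Then $R_O\one_K$ is the supremum of the functions $R_{O'}\one_K$, with $O'$ small. By the chain condition, fewer than $\theta$ of these functions have the same supremum. As $\theta\le\rho$, there is a small set $O'$ with $R_{O'}\one_K=R_O\one_K$. By \eqref{eq:dom}, $T_O=T_{O'}$. Thus $O$ is the largest small set.

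Put $F_\rho=K\setminus O$ and $T_\rho=T-T_O$. Items (a) and (d) are clear. The positive operator $R-R_O$ vanishes on $\one_V$ for every clopen $V\subset O$, and therefore on every function that is zero on $F_\rho$. So, under the assumptions of (b),
\[|T_\rho f|\le(R-R_O)|f|\le(R-R_O)\one_U\le R\one_U.\]
Finally, \eqref{eq:modular} gives $T_\rho(f\one_U)=T_{O\cup U}f-T_Of$. If $U$ meets $F_\rho$, then $O\cup U$ is not small, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Call an uncountable regular cardinal $\theta$ {\em admissible\/} if $X$ embeds in a space
\[C(G_0)\oplus C(F),\]
where $F$ is a $\theta$-cc compact space and $G_0$ is a Stonean space of weight at most $\sigma$, for some infinite cardinal $\sigma$ with $\sigma^{<\theta}=\sigma\le\kappa$. We allow empty compact spaces. The cardinal in the statement is admissible, with $G_0=\emptyset$ and $\sigma=2^{<\theta}$. From now on, let $\theta$ be the {\em least\/} admissible cardinal, and fix corresponding $\sigma$, $G_0$ and $F$.

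Replacing $C(F)$ with the closed unital subalgebra generated by the second components of the elements of $X$, we may assume that $F$ has weight at most $\kappa$. Let $G_1$ be its Gleason cover. We have an embedding
\[J=(J_0,J_1):X\longrightarrow C(G_0)\oplus C(G_1).\]
If $\kappa^{<\theta}=\kappa$, the disjoint union $G$ of $G_0$ and $G_1$ has weight at most $\kappa$. The weight is exactly $\kappa$ because $X$ embeds in $C(G)$, and we are done. So we assume $\kappa^{<\theta}>\kappa$ and look for a contradiction.

\smallskip
{\em Step 1: cardinal arithmetic.} Let $\tau$ be the least cardinal with $\tau^{<\theta}>\kappa$, so that $\sigma<\tau\le\kappa$. Let
\[\Lambda=\{\rho:\sigma\le\rho<\tau,\ \rho^{<\theta}=\rho\}.\]
If $\sigma\le\rho<\tau$, then $(\rho^{<\theta})^{<\theta}=\rho^{<\theta}\le\kappa$, and so $\rho^{<\theta}\in\Lambda$. If $\rho\in\Lambda$, then Hausdorff's formula gives $(\rho^+)^{<\theta}=\rho^+\le\kappa$, and so $\rho^+\in\Lambda$. Thus $\tau$ is a limit cardinal and $\sup\Lambda=\tau$.

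Set $\delta=\cf\tau$. If $\delta\ge\theta$, every map from a cardinal $\nu<\theta$ to $\tau$ would be bounded, and we would have $\tau^{<\theta}=\tau\le\kappa$. Hence $\delta<\theta$; in particular, $\rho^\delta=\rho$ for $\rho\in\Lambda$. Let $(\rho_i)_{i<\delta}$ be any increasing cofinal family in $\Lambda$. For $\nu<\theta$ we have $\tau^\nu\le\prod_i\rho_i^\nu\le\prod_i\rho_i$, and therefore
\begin{equation}\label{eq:large}
\prod_{i<\delta}\rho_i^+\ge\tau^{<\theta}>\kappa.
\end{equation}

Suppose that $\delta=\omega$. For $\rho\in\Lambda$ we have $\dens X>\rho\ge\sigma$, so $J_1[B_X]$ has density greater than $\rho$. By Lemma~\ref{thm:l1}, some family in $B_X$ is mapped by $J_1$ to a family equivalent to the basis of $\ell_1(\rho^+)$. Thus $X$ contains a copy of $\ell_1(\rho^+)$. In view of \eqref{eq:large}, this contradicts Proposition~\ref{thm:product}. Hence $\delta>\omega$.

\smallskip
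{\em Step 2: the minimality of $\theta$.} Take a projection $P:C(K)\to X$, with $K$ zero-dimensional, and apply Lemma~\ref{thm:support} to $T=J_1P$. We claim that, for $\rho\in\Lambda$, the space $F_\rho$ is not $\delta$-cc.

By (a) of the lemma, $T-T_\rho$ takes values in $C_{\mathcal A}$, for a complete subalgebra $\mathcal A$ of $\Clop(G_1)$ with $|\mathcal A|\le\rho$. By (b), $\Vert T_\rho f\Vert\le\Vert R\Vert\,\Vert f\vert_{F_\rho}\Vert$ for all $f\in C(K)$. Since $J_1x=Tx$ for $x\in X$, it follows that
\[X\ni x\longmapsto\big(J_0x,\,(T-T_\rho)x,\,x\vert_{F_\rho}\big)\in C(G_0)\oplus C_{\mathcal A}\oplus C(F_\rho)\]
is an isomorphic embedding. The sum of the first two spaces is the space of continuous functions on a Stonean space of weight at most $\rho$, and $\rho^{<\delta}=\rho\le\kappa$. If $F_\rho$ were $\delta$-cc, then $\delta$ would be admissible, although $\delta<\theta$. This proves the claim.

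Next we choose an increasing cofinal family $(\rho_i)_{i<\delta}$ in $\Lambda$ and clopen sets $U_i\subset K$ such that the compact sets
\[V_i=U_i\cap F_{\rho_i},\qquad i<\delta,\]
are nonempty and pairwise disjoint. If $F_\rho$ is constant for all large $\rho\in\Lambda$, this is possible by the claim. Otherwise, using (d), choose the $\rho_i$ so that $F_{\rho_{i+1}}$ is a proper subset of $F_{\rho_i}$, and let $U_i$ meet $F_{\rho_i}$ and miss $F_{\rho_{i+1}}$.

\smallskip
{\em Step 3: a $c_0$-sum of spaces $\ell_1(\rho_i^+)$.} Identify $C(U_i)$ with the space of functions in $C(K)$ that vanish outside $U_i$, and set
\[Y_i=\{f\in C(U_i):J_0Pf=0,\ Tf=T_{\rho_i}f\}.\]
This is the kernel of an operator on $C(U_i)$ whose range has density at most $\rho_i$, and hence cardinality at most $\rho_i^\omega=\rho_i$. So $C(U_i)$ is a union of at most $\rho_i$ cosets of $Y_i$. By (c) of Lemma~\ref{thm:support}, the space $T[Y_i]=T_{\rho_i}[Y_i]$ has density greater than $\rho_i$. Lemma~\ref{thm:l1} now gives functions $f_{i,a}\in B_{Y_i}$, $a<\rho_i^+$, such that $(Tf_{i,a})_a$ is equivalent to the basis of $\ell_1(\rho_i^+)$. Since $T=J_1P$, the same is true of $(Pf_{i,a})_a$.

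Let $I\subset\delta$ be finite and let $f_i\in B_{Y_i}$, for $i\in I$. Choose pairwise disjoint clopen sets $U_i'\supset V_i$, $i\in I$. Then $|f_i|\le\one_{U_i'}$ on $F_{\rho_i}$, and (b) of Lemma~\ref{thm:support} yields
\[\Big|J_1P\sum_{i\in I}f_i\Big|\le\sum_{i\in I}|T_{\rho_i}f_i|\le\sum_{i\in I}R\one_{U_i'}\le R\one_K.\]
Also $J_0P\sum_{i\in I}f_i=0$. As $J$ is an embedding, $\Vert P\sum_{i\in I}f_i\Vert$ is bounded by a constant that depends neither on $I$ nor on the $f_i$.

Consequently, sending the $a$-th basis vector of the $i$-th summand to $Pf_{i,a}$ defines an operator from $\big(\bigoplus_{i<\delta}\ell_1(\rho_i^+)\big)_{c_0}$ to $X$ that is an isomorphism on each summand. By Proposition~\ref{thm:product}, $\prod_{i<\delta}\rho_i^+\le\kappa$. This contradicts \eqref{eq:large} and finishes the proof.
\end{proof}

\end{document}
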